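# Counting cocycles of random complexes by ordering the vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros proved that a 2-dimensional determinantal hypertree on $n$ vertices has $e^{o(n^2)}$ cocycles in expectation, with coefficients in any fixed finite abelian group $G$. His proof develops a graph limit theory and a large deviation principle for cochains. We give an elementary proof of about one page, based on a random ordering of the vertices. It gives the explicit bound $n^{(|G|+1)n}$, covers the 1-out complex, and works in every dimension.

## 1. Introduction

A *2-dimensional hypertree* on $[n]=\{1,\dots,n\}$ is a 2-dimensional simplicial complex $T$ with complete 1-skeleton, $\binom{n-1}{2}$ triangles and finite $H_1(T,\mathbb Z)$. The *determinantal hypertree* $T_n$ has the law
$$
\mathbb P(T_n=T)=|H_1(T,\mathbb Z)|^2\,n^{-\binom{n-2}{2}}.
$$
These weights sum to 1 by Kalai's formula [3].

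The *1-out complex* $S_n$ also has complete 1-skeleton. Each edge independently picks a uniformly random triangle containing it, and the triangles of $S_n$ are those picked.

The main theorem of [7] (Theorem 1 there) states that, for every finite abelian group $G$,
$$
\lim_{n\to\infty}\frac{\log \mathbb E|Z^1(T_n,G)|}{n^2}=0. \tag{1}
$$
It implies that $\dim H_1(T_n,\mathbb F_p)/n^2\to0$ in probability for each prime $p$. It also implies that $\operatorname{mg}(H_1(T_n,\mathbb Z))/n^2\to0$ in probability, where $\operatorname{mg}$ is the minimum number of generators. The same statements are proved there for $S_n$.

### Previous work

Linial and Peled [5] showed that the real homology of the 1-out complex is negligible. Mészáros [6] treated $\mathbb F_2$ coefficients for $T_n$ and $S_n$, using the large deviation principle of Chatterjee and Varadhan [1].

For general $G$, Mészáros [7] introduced cochain graphons and proved a large deviation principle for them. That proof uses the weak regularity lemma, compactness in the cut metric, the Banach–Alaoglu theorem and an infinite-dimensional Gärtner–Ellis theorem. It gives no rate of convergence in (1).

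Jung [2] recently proved the Cohen–Lenstra limit law for the $p$-part of $H_1(T_n,\mathbb Z)$ for odd $p$, with bounded moments. For $T_n$ and groups of odd order, this is much sharper than (1) and than the bound below. However, it takes the large deviation principle of [7] as an input [2, Proposition 2.3].

Mészáros and Peled [8] coupled $T_n$ and $S_n$ so that they differ in $o(n^2)$ triangles in expectation. This transfers the statements about convergence in probability from one model to the other.

I know of no earlier proof of (1) that avoids graph limits, even for $G=\mathbb F_2$.

### What is new

The main contribution is a short, self-contained proof of the following strengthening of (1).

**Theorem 1.** *Let $n\ge3$, let $G$ be an abelian group of finite order $q$, and let $X$ be $T_n$ or $S_n$. Then*
$$
q^{\,n-1}\le \mathbb E|Z^1(X,G)|\le n^{(q+1)n}.
$$

For fixed nontrivial $G$, this determines $\log\mathbb E|Z^1(X,G)|$ up to a factor $O(\log n)$.

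The whole proof is in Section 2. Its only tools are the Cauchy–Binet formula and the inequalities of Hadamard and Jensen. The new ingredient is Lemma 3. It replaces the large deviation principle of [7], which we neither use nor reprove.

Section 3 shows that the same proof works in every dimension. The extension to higher dimensions was posed as an open problem in [7, Section 1.3]. Section 4 derives the homological consequences, with rates.

## 2. Proof of Theorem 1

A *cochain* is a $G$-valued function $f$ on ordered pairs of distinct vertices with $f(v,u)=-f(u,v)$. Call a triangle $\{u,v,w\}\subseteq[n]$ *good* for $f$ if
$$
f(u,v)=f(u,w)+f(w,v).
$$
This does not depend on the order of the three vertices. By definition, $f\in Z^1(X,G)$ exactly when every triangle of $X$ is good.

Let $t_e=t_e(f)$ be the number of good triangles containing the edge $e$, and put
$$
W(f)=\prod_{e\in\binom{[n]}2}\frac{t_e+1}{n-1}.
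$$

The first lemma is a variant of [6, Lemma 3.2] and of an observation in [5, Section 5].

**Lemma 2.** *For every cochain $f$, we have $\mathbb P(f\in Z^1(X,G))\le n^{2n}\,W(f)$.*

*Proof.* For $S_n$ the probability equals $\prod_e t_e/(n-2)$. This is at most $W(f)$ because $t_e\le n-2$.

For $T_n$, let $A$ be the signed edge–triangle incidence matrix, keeping only the rows of edges inside $[n-1]$. For a set $Y$ of triangles, let $A_Y$ consist of the corresponding columns. The omitted edges form a spanning tree, so the coefficients on the retained edges are free coordinates for the integral 1-cycles. Hence, as in [3], a hypertree $T$ has $H_1(T,\mathbb Z)\cong\operatorname{coker}A_T$, a group of order $|\det A_T|$.

Let $Y$ be the set of good triangles. By Cauchy–Binet and Hadamard's inequality,
$$
n^{\binom{n-2}2}\,\mathbb P(f\in Z^1(T_n,G))
=\sum_{\substack{T\subseteq Y\\ |T|=\binom{n-1}2}}(\det A_T)^2
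=\det(A_YA_Y^{\mathsf T})
\le\prod_{e\subseteq[n-1]}t_e
\le n^{\binom n2}W(f).
$$
Finally, $\binom n2-\binom{n-2}2=2n-3$. ∎

It remains to sum $W(f)$ over all cochains. Think of each vertex $w$ as predicting the value $f(u,w)+f(w,v)$ for $f(u,v)$. The factor of $W(f)$ at $\{u,v\}$ is roughly the fraction of correct predictions. If these predictions were not circular, we could sum over the edges one at a time. Ordering the vertices removes the circularity, and a random order loses nothing on average.

**Lemma 3.** $\displaystyle\sum_f W(f)\le n^{(q-1)n}$.

*Proof.* Given a linear order on $[n]$, call a vertex $w$ *early* for an edge $e$ if it precedes both endpoints of $e$. Let $m_e$ be the number of early vertices. Let $k_e$ be the number of early vertices $w$ for which $e\cup\{w\}$ is good. Put
$$
r_e=\frac{k_e+1}{m_e+1}.
$$

*Step 1: fix the order and sum over $f$.* List the edges in order of their first endpoint, breaking ties arbitrarily. If $w$ is early for $e=\{u,v\}$, then $\{u,w\}$ and $\{w,v\}$ are listed before $e$. So $r_e$ depends only on the values of $f$ on $e$ and on edges listed before $e$.

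Given the values on those earlier edges, each early $w$ is counted in $k_e$ for exactly one of the $q$ possible values of $f(u,v)$. The sum of $r_e$ over these $q$ values is therefore $(m_e+q)/(m_e+1)$, whatever the earlier values are.

Sum out the edges from last to first. Exactly $n-j$ edges have $m_e+1=j$, so
$$
\sum_f\prod_e r_e=\prod_{j=1}^{n-1}\Bigl(1+\frac{q-1}{j}\Bigr)^{n-j}
\le\prod_{j=1}^{n-1}\Bigl(1+\frac1j\Bigr)^{(q-1)n}=n^{(q-1)n}. \tag{2}
$$

*Step 2: fix $f$ and choose the order uniformly at random.* Write $\mathbf E$ for the average over orders. Fix an edge $e$, and call a vertex $w\notin e$ good or bad according to whether $e\cup\{w\}$ is good.

Fix a bad vertex $w$, and consider the $t_e+1$ vertices consisting of $w$ and the good vertices. Share one unit of mass equally among those of them that are early, if there are any. The law of the set of early vertices is invariant under permutations of $[n]\setminus e$. So all $t_e+1$ vertices have the same expected share, which is at most $1/(t_e+1)$. For $w$ this says
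$$
\mathbf E\,\frac{\mathbf 1\{w\text{ is early}\}}{k_e+1}\le\frac1{t_e+1}.
$$
There are $n-2-t_e$ bad vertices, of which $m_e-k_e$ are early. Summing over them gives
$$
\mathbf E\,\frac1{r_e}=1+\mathbf E\,\frac{m_e-k_e}{k_e+1}\le1+\frac{n-2-t_e}{t_e+1}=\frac{n-1}{t_e+1}. \tag{3}
$$
By (3) and two applications of Jensen's inequality,
$$
W(f)\le\prod_e\frac1{\mathbf E[1/r_e]}\le\exp\Bigl(\sum_e\mathbf E\log r_e\Bigr)\le\mathbf E\prod_e r_e. \tag{4}
$$
Now sum (4) over $f$ and apply (2) to each order. ∎

*Proof of Theorem 1.* The $q^{n-1}$ coboundaries are always cocycles, which gives the lower bound. By Lemmas 2 and 3,
$$
\mathbb E|Z^1(X,G)|=\sum_f\mathbb P(f\in Z^1(X,G))\le n^{2n}\,n^{(q-1)n}=n^{(q+1)n}. \qquad ∎
$$

In particular, the quotient in (1) lies between $0$ and $(q+1)(\log n)/n$. This proves (1) and its analogue for $S_n$.

**Origin of the ideas.** Exposing variables in a random order is the device in Radhakrishnan's proof of Brègman's theorem [9]. Linial and Luria [4] used it, with edges ordered through their vertices, to count Steiner triple systems. The weights $(k_e+1)/(m_e+q)$ implicit in Step 1 are Laplace's rule of succession, and (3) is a form of the standard reciprocal-moment estimate for that rule.

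## 3. Every dimension

Let $d\ge2$ and $n\ge d+1$. Call a $d$-element subset of $[n]$ a *ridge*.

A $d$-dimensional hypertree is a $d$-complex $T$ on $[n]$ with complete $(d-1)$-skeleton, $\binom{n-1}d$ faces of dimension $d$, and finite $H_{d-1}(T,\mathbb Z)$. The determinantal hypertree $T_{n,d}$ equals $T$ with probability $|H_{d-1}(T,\mathbb Z)|^2n^{-\binom{n-2}d}$; see [3].

The 1-out complex $S_{n,d}$ has complete $(d-1)$-skeleton. Each ridge independently picks a uniformly random $d$-simplex containing it.

**Theorem 4.** *Let $G$ be an abelian group of finite order $q$, and let $X$ be $T_{n,d}$ or $S_{n,d}$. Then*
$$
\mathbb E|Z^{d-1}(X,G)|\le n^{(q+1)n^{d-1}}.
$$

*Proof.* Orient all simplices. A $(d-1)$-cochain $f$ assigns an element of $G$ to each ridge. Call a $d$-simplex $\sigma$ good if $\delta f(\sigma)=0$. Let $t_e$ count the good $d$-simplices containing the ridge $e$, and put
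$$
W(f)=\prod_{e\in\binom{[n]}d}\frac{t_e+1}{n-d+1}.
$$

*The analogue of Lemma 2.* For $S_{n,d}$, the probability that $f$ is a cocycle is $\prod_e t_e/(n-d)\le W(f)$.

Let $A$ be the matrix of the boundary map $\partial_d$, keeping only the rows of ridges inside $[n-1]$. Restriction to these ridges is an isomorphism from the integral $(d-1)$-cycles to $\mathbb Z^{\binom{n-1}d}$:

- It is onto, because $\partial(e\cup\{n\})$ restricts to $\pm e$.
- It is injective. If a cycle $z$ is supported on ridges containing $n$, then its coefficient on such a ridge $e$ is, up to sign, the coefficient of $e\setminus\{n\}$ in $\partial z=0$.

So every $d$-complex $K$ on $[n]$ with complete $(d-1)$-skeleton satisfies
$$
H_{d-1}(K,\mathbb Z)\cong\operatorname{coker}A_K, \tag{5}
$$
where $A_K$ consists of the columns of the $d$-faces of $K$. Cauchy–Binet and Hadamard give, as before,
$$
\mathbb P(f\in Z^{d-1}(T_{n,d},G))\le n^{-\binom{n-2}d}\prod_{e\subseteq[n-1]}t_e\le n^{\binom nd-\binom{n-2}d}W(f)\le n^{2n^{d-1}}W(f).
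$$
The last step uses $\binom nd-\binom{n-2}d=\binom{n-1}{d-1}+\binom{n-2}{d-1}$.

*The analogue of Lemma 3.* Call $w$ early for a ridge $e$ if it precedes every vertex of $e$, and define $m_e$, $k_e$, $r_e$ as before. List the ridges in order of their first vertex.

If $w$ is early for $e$, then the other ridges of $e\cup\{w\}$ all contain $w$, so they are listed before $e$. Given their values, exactly one value of $f(e)$ makes $e\cup\{w\}$ good, because $f(e)$ has coefficient $\pm1$ in the equation. We always have $1\le m_e+1\le n-1$, and at most $n^{d-1}$ ridges have any given value of $m_e$. Step 1 therefore gives
$$
\sum_f\prod_e r_e=\prod_e\frac{m_e+q}{m_e+1}\le\prod_{j=1}^{n-1}\Bigl(1+\frac1j\Bigr)^{(q-1)n^{d-1}}=n^{(q-1)n^{d-1}}.
$$

In Step 2 the only change is that there are $n-d-t_e$ bad vertices. Thus $\mathbf E[1/r_e]\le(n-d+1)/(t_e+1)$, and (4) holds unchanged. Hence $\sum_fW(f)\le n^{(q-1)n^{d-1}}$. Combining the two bounds proves the theorem. ∎

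## 4. Homology

The case $d=2$ of the next result contains Corollaries 2 and 3 of [7] and their 1-out analogues. The division into small and large primes follows [7].

**Corollary 5.** *Fix $d\ge2$, and let $X$ be $T_{n,d}$ or $S_{n,d}$. With probability at least $1-n^{-n^{d-1}}$, both of the following hold.*

*(a) For every prime $p$,*
$$
\dim H_{d-1}(X,\mathbb F_p)\le(2p+1)\,n^{d-1}\log_p n.
$$

*(b) For a constant $C_d$ depending only on $d$,*
$$
\operatorname{mg}(H_{d-1}(X,\mathbb Z))\le C_d\,\frac{n^d}{\log n}.
$$

*Proof.* Put $x=n^{-n^{d-1}}\le 1/2$. We have
$$
\dim H_{d-1}(X,\mathbb F_p)=\dim H^{d-1}(X,\mathbb F_p)\le\log_p|Z^{d-1}(X,\mathbb F_p)|.
$$
By Theorem 4 and Markov's inequality, (a) fails for a given $p$ with probability at most $x^p$. So (a) fails for some prime with probability at most $\sum_{j\ge2}x^j\le x$.

We now show that (a) implies (b). Write $H=H_{d-1}(X,\mathbb Z)$. Since $H_{d-2}(X,\mathbb Z)$ is free, the universal coefficient theorem gives $H_{d-1}(X,\mathbb F_p)\cong H/pH$. By the structure theorem for finitely generated abelian groups, $\operatorname{mg}(H)=\max_p\dim(H/pH)$.

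For $p\le\sqrt n$, part (a) gives $\dim(H/pH)=O(n^{d-1/2}\log n)$.

For larger primes we bound the torsion subgroup $H_{\rm tor}$. By (5) and the Smith normal form, $|H_{\rm tor}|$ is the greatest common divisor of the $s\times s$ minors of $A_X$, where $s=\operatorname{rank}A_X\le n^d$. Each column has Euclidean norm at most $\sqrt{d+1}$, so Hadamard's inequality gives $|H_{\rm tor}|\le(d+1)^{n^d/2}$. Thus, for $p>\sqrt n$,
$$
\dim(H/pH)\le\operatorname{rank}H+\log_p|H_{\rm tor}|\le\dim(H/2H)+\frac{n^d\log(d+1)}{\log n}.
$$
By (a), $\dim(H/2H)\le5n^{d-1}\log_2n$. This proves (b). ∎
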